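# An Exact Mass-Ratio Symmetry Behind Spin-Inversion Degeneracies in Precessing Black-Hole Binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a flip-flopping binary the spins repeatedly cross the orbital plane. Karácsonyi and Gergely recently fitted five such signals numerically with restricted templates that have no crossings. Their fits deteriorated at nonzero inclination, and they left open whether the degeneracy survives in a precessing waveform. We show that at fixed orbital frequency it survives exactly. The orbit-averaged second post-Newtonian (2PN) precession equations of two Kerr black holes reduce to a closed system that does not contain the mass ratio. Each binary therefore belongs to an explicit one-parameter family whose members share the same precession, nutation and quadrupole waveform, up to overall amplitude, for every observer. For a nutating binary we prove that this family is the only such degeneracy. Inversions can be removed along it, and we do so for all four published Kerr injections at every frequency in their band. Apart from one small spin-squared flux term, radiation reaction breaks the symmetry only at second order in the mass difference. For the complete 2PN inspiral at signal-to-noise ratio (SNR) 100, we prove two bounds valid at all inclinations. Every equal-mass flip-flop with $\chi_1^2+\chi_2^2\le1$ leaves a residual SNR below 0.52, with both polarizations retained. The weak-secondary injection leaves less than 0.72, below all eleven published values. The published inspiral residuals of the other four injections are not lowered here.

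## 1. Introduction

The spins of a comparable-mass black-hole binary can swing from one side of the orbital plane to the other. This flip-flop was found in numerical relativity [1,2] and later described analytically as wide nutation [3]. The secular equations of Ref. [4] reproduce it, and predict a further type driven by non-Kerr quadrupoles.

Karácsonyi and Gergely [5] asked whether LISA could tell such a signal from one in which neither spin crosses the plane. They used a restricted 2PN waveform with four Kerr injections (K0, KW, KH1, KH2) and one non-Kerr injection (Q). At signal SNR 100, four best-fit residual SNRs were below unity along the total angular momentum. At other inclinations the residuals reached 7.07. The authors took this as a hint of distinguishability, while noting that their search had not been shown to converge. They proposed the rotation of the orbital frame, precession sidebands, separate polarizations and the LISA response among the effects that might break the degeneracy.

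All of these effects see the spins only through the motion of the orbital plane, which has been studied extensively. Racine [6] found the conserved effective spin and solved the equal-mass case, where the plane does not nutate [7]. For unequal masses the motion is integrable [8,9,10], and flip-flops are accompanied by nutation [11]. It is natural to expect that this nutation reveals the inversion.

In this work we show that it does not, unless the mass ratio is known independently. The orbital plane moves like the axis of a heavy symmetric top whose equations do not involve the mass ratio. Reductions of coupled spins to a top are familiar from neutrino flavor dynamics [12]. We have not found the independence of the mass ratio, or its consequence for inversions, in the literature on binaries. Section 2 derives the reduced equations. Section 3 constructs exact no-inversion partners and then includes radiation reaction. All results are analytic, and we set $G=c=1$.

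## 2. Binary Dynamics and Waveform Modeling

### 2.1. Spin Dynamics

We measure all quantities in units of the total mass $M$, so that $m_1+m_2=1$. Let
$$\delta=m_1-m_2\ge0,\qquad \eta=\frac{1-\delta^2}{4},\qquad v=(M\Omega)^{1/3},\qquad y=\frac1v ,$$
where $\Omega=\pi f$ is the orbital angular frequency. The orbital angular momentum is $\mathbf L=\eta y\boldsymbol\ell$, with $\boldsymbol\ell$ a unit vector. The subscript $\perp$ denotes projection onto the orbital plane.

With $\mathbf a_i=\mathbf S_i/m_i$, of length $m_i\chi_i$, define
$$\mathbf a=\mathbf a_1+\mathbf a_2,\quad \mathbf b=\mathbf a_1-\mathbf a_2,\quad \xi=\mathbf a\cdot\boldsymbol\ell,\quad z=\mathbf b\cdot\boldsymbol\ell,\quad k=1-v\xi . \tag{1}$$
Here $\mathbf a$ is Damour's vector $\mathbf S_0$ [13] and $\xi$ is the effective spin. The total angular momentum obeys
$$2\mathbf J=2\eta y\boldsymbol\ell+\mathbf a+\delta\,\mathbf b . \tag{2}$$

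The spin projections are $\mathbf a_{1,2}\cdot\boldsymbol\ell=(\xi\pm z)/2$. A binary is therefore free of inversions precisely when $z$ never equals $\pm\xi$.

Since the spin magnitudes are constant, so are $\mathbf a\cdot\mathbf b$ and $C=a^2+b^2$. The Kerr bounds $\chi_i\le1$ read
$$C\pm2\,\mathbf a\cdot\mathbf b\le(1\pm\delta)^2 . \tag{3}$$

The orbit-averaged 2PN precession equation for Kerr black holes is [6,9]
$$\dot{\mathbf S}_1=\frac{v^6}{2}\left[\left(1+\frac{3k}{m_1}\right)\mathbf L+\mathbf S_2\right]\times\mathbf S_1 ,$$
and likewise with $1\leftrightarrow2$. A dot denotes $M\,d/dt$. The angle equations of Refs. [4,5] with Kerr quadrupoles are the projections of this system. Substituting $\mathbf L+\mathbf S_2=\mathbf J-\mathbf S_1$ gives
$$\dot{\mathbf a}_i=\frac{v^6}{2}\,\mathbf J\times\mathbf a_i+\frac32kv^5m_j\,\boldsymbol\ell\times\mathbf a_i ,\qquad j\ne i . \tag{4}$$

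### 2.2. Evolution of the Orbital Plane

Precession conserves $\mathbf J$, so $\eta y\,\dot{\boldsymbol\ell}=-m_1\dot{\mathbf a}_1-m_2\dot{\mathbf a}_2$. Inserting Equation (4), we find
$$\dot{\boldsymbol\ell}=v^6\left(\tfrac12\mathbf J+\tfrac32k\,\mathbf a\right)\times\boldsymbol\ell . \tag{5}$$
Next we add the two Equations (4) and use $m_2\mathbf a_1+m_1\mathbf a_2=\mathbf a-\mathbf J+\mathbf L$:
$$\dot{\mathbf a}=\frac{v^6}{2}\,\mathbf J\times\mathbf a+\frac32kv^5\,(\mathbf J-\mathbf a)\times\boldsymbol\ell . \tag{6}$$
**Equations (5) and (6) form a closed system in which the mass ratio does not appear.** They conserve $\xi$.

To recover the individual spins, set
$$\varepsilon=\frac{\delta y}{2},\qquad \mathbf V=\mathbf b-\varepsilon\boldsymbol\ell,\qquad \mathbf U=\delta\,\mathbf V=2\mathbf J-\mathbf a-\frac y2\boldsymbol\ell . \tag{7}$$
The last equality follows from Equation (2). The closed system thus fixes $\mathbf U$, but not $\delta$ and $\mathbf V$ separately.

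Subtracting the two Equations (4) gives $\dot{\mathbf b}=\frac12v^6\mathbf J\times\mathbf b+\frac34kv^5\boldsymbol\ell\times(\mathbf b-\delta\mathbf a)$. With Equation (5), this becomes
$$\dot{\mathbf V}=\left(\tfrac12v^6\mathbf J+\tfrac34kv^5\boldsymbol\ell\right)\times\mathbf V-\dot\varepsilon\,\boldsymbol\ell . \tag{8}$$
In the absence of radiation reaction, $|\mathbf V|$ and $|\mathbf U|$ are constant.

### 2.3. Radiation Reaction

We adopt the chirp of Refs. [5,14], $\dot v=\frac{32}{5}\eta v^9P$, with
$$P=1-\left(\tfrac{743}{336}+\tfrac{11}{4}\eta\right)v^2+(4\pi-\beta)v^3+\left(\tfrac{34103}{18144}+\tfrac{13661}{2016}\eta+\tfrac{59}{18}\eta^2+\sigma\right)v^4 .$$
In our variables the spin–orbit coefficient, and the sum of the three quadratic-spin coefficients, are
$$\beta=\frac{47}{6}\xi+\frac{19}{12}\delta z,\qquad \sigma=\frac{15}{2}\xi^2-\frac52a^2+\frac{7b^2-z^2}{96}. \tag{9}$$

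Radiation reaction changes only the length of $\mathbf L$. Equations (5), (6) and (8) therefore remain valid, $\xi$ remains constant, and
$$\mathbf J'=\eta\boldsymbol\ell , \tag{10}$$
where a prime denotes $d/dy$.

**Lemma 1.** *Both $\varepsilon-|\mathbf V|$ and $\varepsilon+|\mathbf V|$ are nondecreasing in $y$. If $\varepsilon-|\mathbf V|>|\xi|$ at some frequency, the binary has no inversion at that or any lower frequency.*

*Proof.* By Equation (8), $|\mathbf V|$ changes no faster than $\varepsilon$, which proves the first claim. The second follows from $z=\varepsilon+\mathbf V\cdot\boldsymbol\ell\ge\varepsilon-|\mathbf V|$. ∎

### 2.4. Waveforms and LISA Weighting

Let $\mathbf n$ be the unit separation vector and $\mathbf w=\boldsymbol\ell\times\mathbf n$. The precessing quadrupole waveform is [15]
$$h_{ij}=\frac{4\eta Mv^2}{D_L}\,[w_iw_j-n_in_j]^{\rm TT},\qquad \dot{\mathbf n}=(v^3\boldsymbol\ell+\boldsymbol\ell\times\dot{\boldsymbol\ell})\times\mathbf n . \tag{11}$$
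It contains both polarizations and all precession sidebands of the quadrupole.

For an inspiral we use the stationary phase approximation. The restricted waveform of Ref. [5] is
$$\tilde h\propto f^{-7/6}P^{-1/2}\mathcal Q(\iota)\,e^{i\Psi},\qquad \mathcal Q=\tfrac12\sqrt{1+6\cos^2\iota+\cos^4\iota},\qquad \frac{d^2\Psi}{d(v^3)^2}=\frac{5y^{11}}{48\eta P}, \tag{12}$$
where $\iota$ is the angle between $\boldsymbol\ell$ and the line of sight. As in Ref. [5], the direction of $\mathbf J$ is held fixed. The polar angle $\alpha$ of $\boldsymbol\ell$ follows from Equation (2), and its azimuth $\lambda$ from the torque (5).

The precessing version of Equation (12) replaces $\mathcal Q$ by the tensor $[\mathbf e\otimes\mathbf e]^{\rm TT}$, whose norm is $\mathcal Q/\sqrt2$. Here $\mathbf e$ is the unit circular-polarization vector of the orbital plane. Its frame has Euler angles $(\lambda,\alpha,\gamma)$ with $\gamma'=-\lambda'\cos\alpha$. The powers in the two polarizations are added.

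We take $M=2\times10^5M_\odot$, the band 0.2–10 mHz, and the sky-averaged noise $S_n$ with the one-year foreground [16], again as in Ref. [5]. The band corresponds to $y_f=3.185\le y\le y_0=11.734$. Bars denote template quantities. If $\mathcal M$ is the match and $\rho_\star$ the signal SNR, then for any time and phase alignment
$$\rho_{\rm res}=\rho_\star\sqrt{1-\mathcal M^2}\le\rho_\star\,\|h-\bar h\|/\|\bar h\| . \tag{13}$$

## 3. Distinguishability of Spin Inversions

### 3.1. Exact No-Inversion Partners

In this subsection and the next, the orbital frequency is held fixed.

**Theorem 1.** *(i) Given a Kerr binary and any $\bar\delta\in(0,1)$, form the binary with the same $M$, $\Omega$, $\boldsymbol\ell$ and $\mathbf n$, with mass difference $\bar\delta$, and with*
$$\bar{\mathbf a}=\mathbf a,\qquad \bar{\mathbf b}=\frac{\mathbf U}{\bar\delta}+\frac{\bar\delta y}{2}\,\boldsymbol\ell . \tag{14}$$
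*The two binaries have the same $\mathbf J$ and $\boldsymbol\ell(t)$, and Equation (14) holds at all times. Their waveforms (11) differ only by the constant factor $\bar\eta/\eta$.*

*(ii) Suppose that $\alpha$ is not constant. Then every Kerr binary with the same $\Omega$, the same direction of $\mathbf J$ and the same $\boldsymbol\ell(t)$ has the same $M$ and is of the form (14).*

We call the binary (14) a *partner*. It is physical when it satisfies Equation (3).

*Proof.* (i) Equation (14) states that $\bar{\mathbf U}=\mathbf U$, so $\bar{\mathbf J}=\mathbf J$ by Equation (7). Both binaries solve Equations (5) and (6) with the same initial data, and their solutions coincide. Equation (11) then gives the same $\mathbf n(t)$.

(ii) Pass to the frame that rotates about $\mathbf J$ at the rate $n_0=\Omega v^3J/2$. Put $ds=\tfrac32k\Omega v^3dt$ and $\mathbf m=\mathbf a+y\boldsymbol\ell$. Equations (5) and (6) become those of a heavy symmetric top:
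$$\frac{d\boldsymbol\ell}{ds}=\mathbf m\times\boldsymbol\ell,\qquad \frac{d\mathbf m}{ds}=y\,\mathbf J\times\boldsymbol\ell . \tag{15}$$
With $c=\cos\alpha$, the quantities $\mathbf m\cdot\boldsymbol\ell=y+\xi$, $\mathbf m\cdot\hat{\mathbf J}$ and $\mathbf m^2+2yJc$ are conserved. In the inertial frame they give
$$\frac{d\lambda}{dt}=n_0+\frac{p-n_1c}{1-c^2},\qquad \left(\frac{dc}{dt}\right)^2=2n_2c^3+(\text{a quadratic in }c),$$
where $p$ is a constant and
$$n_1=\tfrac32\Omega\left[2v\,(kv)-(kv)^2\right],\qquad n_2=\tfrac92\Omega\,(kv)^2n_0 .$$

Because $c$ ranges over an interval, $\boldsymbol\ell(t)$ determines $n_0$, $n_1$ and $n_2$. The ratio $n_2/n_0$ fixes $kv>0$, and $n_1$ then fixes $v$. Hence $M$, $\xi$ and $J$ are determined.

The first Equation (15) now gives $\mathbf a_\perp$, and Equation (7) gives $\mathbf U$. Nutation requires $\mathbf U\neq0$, so $\bar\delta\ne0$ and Equation (14) follows. ∎

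The factor $\bar\eta/\eta$ is absorbed in the distance. Partners therefore produce identical quadrupole signals at every inclination and in every detector, including a moving LISA constellation. Their spins nevertheless behave differently.

**Theorem 2.** *Let $[u_-,u_+]$ be the range of $\mathbf U\cdot\boldsymbol\ell$. A partner is free of inversions if and only if the interval*
$$\left[\frac{\bar\delta y}{2}+\frac{u_-}{\bar\delta},\ \frac{\bar\delta y}{2}+\frac{u_+}{\bar\delta}\right]$$
*contains neither $\xi$ nor $-\xi$. This holds whenever*
$$\bar\delta>\delta_+=\frac{|\xi|+\sqrt{\xi^2+2y|\mathbf U|}}{y}. \tag{16}$$
*At $\bar\delta=\delta_+$, the constants entering the Kerr bounds are*
$$\bar C=C-(|\mathbf V|-\varepsilon)^2+\xi^2,\qquad \bar{\mathbf a}\cdot\bar{\mathbf b}=\frac{\delta}{\bar\delta}(\mathbf a\cdot\mathbf b-\varepsilon\xi)+\bar\varepsilon\xi . \tag{17}$$

*Proof.* By Equation (14), the interval is the range of $\bar z$. Condition (16) is equivalent to $\bar\varepsilon-|\bar{\mathbf V}|>|\xi|$, which implies $\bar z>|\xi|$.

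At equality, $\bar\varepsilon-|\bar{\mathbf V}|=|\xi|$ and $\bar\varepsilon|\bar{\mathbf V}|=\varepsilon|\mathbf V|$. Therefore $\bar b^2=\xi^2+2\varepsilon|\mathbf V|+y\,\mathbf U\cdot\boldsymbol\ell$, whereas $b^2=V^2+\varepsilon^2+y\,\mathbf U\cdot\boldsymbol\ell$. Subtraction gives $\bar C$. The scalar product follows directly from Equation (14). ∎

Together, the two theorems decide when the motion of the orbital plane proves that an inversion occurs. For a nutating binary it does so exactly when no $\bar\delta$ satisfies both Equation (3) and the interval condition.

Near equal masses such a $\bar\delta$ always exists. Put $g=\sqrt{2y|\mathbf U|}$, which tends to zero with $\delta$.

- If $|\xi|\le g$, then $\delta_+\le(1+\sqrt2)g/y$, and at $\delta_+$ we have $|\bar{\mathbf b}|\le\sqrt2\,g$.
- If $|\xi|>g$, the choice $\bar\delta=g/y$ gives $|\bar z|\le|\bar{\mathbf b}|\le g<|\xi|$.

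In both cases $\bar\delta$ and $\bar{\mathbf b}$ tend to zero, while $|\mathbf a|\le\max\chi_i$. Thus, for fixed $v$ and $\chi_{\max}<1$, every inverting binary with $\chi_i\le\chi_{\max}$ and small enough $\delta>0$ has a physical partner without inversions.

### 3.2. The Kerr Injections

The injections of Ref. [5] are specified at $y_0$, where we write $V_0=|\mathbf V|$ and $\varepsilon_0=\varepsilon$. Lemma 1 controls their state at any later point of the inspiral:
$$|\mathbf V|\le V_0+\varepsilon_0-\varepsilon,\qquad |\mathbf V|-\varepsilon\ge V_0-\varepsilon_0>0 .$$
The first inequality bounds $\delta_+$ by its value at $y_f$. The second bounds $\bar C$ through Equation (17). Table 1 lists the results.

**Table 1.** Constants of the Kerr injections, with upper bounds on $\delta_+$ and $\bar C$ that hold over the whole band.

| Case | $\delta$ | $\xi$ | $C$ | $\mathbf a\cdot\mathbf b$ | $V_0$ | $\varepsilon_0$ | $\delta_+$ | $\bar C$ |
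|---|---|---|---|---|---|---|---|---|
| K0 | 0.01523 | 0.2341 | 0.5863 | 0.1719 | 0.6284 | 0.0893 | 0.184 | 0.351 |
| KW | 0.01523 | 0.0234 | 0.4663 | 0.2319 | 0.5005 | 0.0893 | 0.082 | 0.298 |
| KH1 | 0.03093 | 0.0100 | 0.9034 | 0.0279 | 0.5919 | 0.1815 | 0.122 | 0.736 |
| KH2 | 0.01523 | 0.0474 | 0.9027 | 0.0137 | 0.8800 | 0.0893 | 0.112 | 0.280 |

In each case $|\mathbf V|>\varepsilon$ implies $\delta_+>\delta$. Also $y|\mathbf U|\le2\varepsilon_0V_0$, which gives $\bar\varepsilon<0.39$. Equation (17) then yields $0<\bar{\mathbf a}\cdot\bar{\mathbf b}<\mathbf a\cdot\mathbf b+0.39\,\xi$.

The table now shows that $\bar C<(1-\delta_+)^2$ and $\bar C+2\bar{\mathbf a}\cdot\bar{\mathbf b}<1$. Both Kerr bounds hold strictly, so they also hold slightly above $\delta_+$.

**At every frequency in the band, each of the four Kerr injections therefore has an exact physical partner without inversions, with mass ratio $\bar q>0.68$.**

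As an example, KH1 at 0.2 mHz has
$$(q,\chi_1,\chi_2,\kappa_1,\kappa_2,\Delta\zeta)=(0.94,\ 0.95,\ 0.95,\ 70^\circ,\ 110^\circ,\ 80^\circ),$$
where $\kappa_i$ are the spin tilts and $\Delta\zeta$ is their relative azimuth. Its partner with $\bar\delta=0.06$ is
$$(0.887,\ 0.828,\ 0.892,\ 60.2^\circ,\ 119.7^\circ,\ 46.7^\circ).$$
Both spins of KH1 flip-flop, and neither spin of the partner reaches the plane. The two orbital planes move identically.

### 3.3. Partners During the Inspiral

By Lemma 1, a partner that satisfies Equation (16) at the final frequency has no inversion during the entire preceding inspiral. Its waveform no longer agrees exactly, because Equation (10) and the chirp contain $\eta$.

However, $\eta$ depends only on $\delta^2$, whereas the nutation is of first order in $\delta$, since $2J\cos\alpha=2\eta y+\xi+\delta z$. The only other obstruction is the last term of $\sigma$. Its contribution to $P$ is at most $7v^4/96<7.2\times10^{-4}$ in the band.

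**Proposition 1.** *Omit the term $(7b^2-z^2)/96$ from $\sigma$. Fix the band, and fix the spins at one reference frequency, with $\xi\neq0$ and $|\mathbf a|<1$. As $\delta\to0$, there are physical inspirals without inversions for which $\rho_{\rm res}/\rho_\star=O(\delta^2)$. This holds uniformly in inclination, for both the restricted and the precessing waveform.*

*Proof.* Let $r=(1-\delta^2)^{-1/5}$. At fixed chirp mass, $ry$ depends only on $f$. Since $\delta z=2\mathbf J\cdot\boldsymbol\ell-2\eta y-\xi$, the modified $P$ is a function of $\boldsymbol\ell$, $\mathbf a$, $\mathbf J$, $y$ and $\delta^2$.

Use $\boldsymbol\ell$, $r\mathbf a$ and $r\mathbf J$ as unknowns, and $ry$ as the independent variable. The equations for these unknowns, for the orbital frame and for $\Psi$ are then smooth on the band. They contain the mass ratio only through $\delta^2$.

Choose a constant $0<\tau<\min(|\xi|,1-|\mathbf a|)$. Give the template the mass difference $\bar\delta=\delta/\tau$, the same chirp mass, and the same values of the unknowns at the reference frequency. Smooth dependence on parameters shows that the waveforms differ by $O(\bar\delta^2-\delta^2)$. Their norms are bounded below because $\mathcal Q\ge1/2$.

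At the reference frequency, $\bar{\mathbf V}=\tau\mathbf V+O(\delta^2)$. Equation (8) gives $|\bar{\mathbf b}|\le\tau+O(\delta)$ throughout the band. For small $\delta$ the template therefore has $|\bar z|<|\bar\xi|$ and obeys the Kerr bounds. ∎

The first-order nutation is thus reproduced over a whole inspiral by a binary that never inverts.

### 3.4. Bounds at Arbitrary Observer Inclination

We now keep every term of the 2PN chirp and use the full band.

**Theorem 3.** *Let $\rho_\star=100$. For every observer inclination and initial azimuth, the infimum of the residual SNR over templates without inversions satisfies the following bounds.*

*(a) $\rho_{\rm res}<0.52$ for every inverting equal-mass Kerr binary with $\chi_1^2+\chi_2^2\le1$, for both the restricted and the precessing waveform.*

*(b) $\rho_{\rm res}<0.72$ for the injection KW, with the restricted waveform.*

The proof is in Appendix A. Part (a) covers all spin directions, and hence arbitrarily wide flip-flops. It quantifies the equal-mass simplification of the dynamics described in Refs. [6,7].

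Part (b) uses the model, band, noise and template ranges of Ref. [5]. That work found values between 0.806 and 0.919 at eleven inclinations. A single explicit template improves on all of them and covers the inclinations in between.

## 4. Concluding Remarks

At 2PN order and fixed frequency, the orbital plane of a Kerr binary responds to the mass ratio and the spin difference only through $\mathbf U$. Whether the spins cross the plane depends on how $\mathbf U$ is split into $\delta$ and $\mathbf V$. Frame rotation, sidebands, polarizations and detector motion carry no information about this split at quadrupole order. For the four Kerr injections of Ref. [5], they cannot by themselves establish an inversion.

Detecting these inversions therefore requires a measurement of the mass ratio that excludes the partners of Theorem 2. Radiation reaction supplies this information at order $\delta^2$. Odd harmonics supply it at order $\delta$, since their leading amplitudes are proportional to $\delta v$ [17]. Once $\delta\ne0$ is known, Theorem 1 and Equation (7) give the individual spins of a nutating binary.

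The exact degeneracy holds only without radiation reaction, and Proposition 1 gives no numerical constant. We have not lowered the published inspiral residuals of K0, KH1 and KH2, and the non-Kerr case Q lies outside our analysis. For the three Kerr cases, Equation (14) provides starting points for a new search that already have the correct nutation.

## Appendix A. Verification of the Residual Bounds

### A.1. Common Estimates

Consider two binaries with the same masses and the same $\xi$. Let $\Delta$ denote template minus injection.

Define $K=a^2+y\delta z$, which is equivalent to the asymptotic angular momentum of Ref. [9], and $\mathbf T=(\mathbf a+\delta\mathbf b)_\perp$. Equation (2) gives
$$X\equiv2J\cos\alpha=2\eta y+\xi+\delta z,\qquad 2J\sin\alpha=T,$$
$$Y\equiv4J^2=4\eta^2y^2+4\eta y\xi+4\eta K+2\delta\,\mathbf a\cdot\mathbf b+\delta^2C . \tag{A1}$$
Comparison with Equation (10) shows that $K'=\delta z$. Projecting Equation (5), we obtain
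$$\lambda'=-\frac{15\,yJ}{64\eta P}\left(2k+\tfrac13-2kN\right),\qquad N=\frac{\delta\,\mathbf b_\perp\cdot\mathbf T}{T^2}. \tag{A2}$$
Equation (9) gives
$$D\equiv y^3\Delta P=\frac{95}{96}\delta\,\Delta z+\frac{7\Delta C-247\Delta K-\Delta(z^2)}{96\,y}. \tag{A3}$$

We align the time, phase and Euler angles $\lambda$, $\gamma$ at $y=4$. Integrating Equation (12) twice, the carrier phase difference is
$$\Phi(y)=-\frac{5}{16\eta}\int_4^y x\left(1-\frac{x^3}{y^3}\right)\frac{D(x)}{P\bar P}\,dx . \tag{A4}$$

The inclination factor satisfies
$$\mathcal Q\ge\tfrac12,\qquad |d\ln\mathcal Q/d\iota|\le1.18,\qquad |d\mathcal Q/d\iota|\le0.9 .$$

We need three explicit functions:
$$F_0=\int_4^y\left(1-\frac{x^3}{y^3}\right)dx,\qquad F_1=\frac{|y^3-64|}{y},\qquad F_2=\int_4^y\left(1-\frac{x^3}{y^3}\right)\bigl(0.99x+2.573|x-4|\bigr)dx .$$
Let $\langle F\rangle$ be the root mean square over the band with weight $W=f^{-7/3}/S_n$. Take $f$ in mHz, so that $y=6.862f^{-1/3}$, and $S_n$ in units of $1.2\times10^{-40}\,{\rm Hz}^{-1}$. Equations (1), (10), (11) and (14) of Ref. [16] give the following values.

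| $f$ | 0.2 | 0.35 | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 | 5 | 6 | 8 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $10^3W$ | 0.11 | 0.38 | 0.55 | 0.66 | 0.64 | 0.86 | 2.46 | 10.7 | 23.9 | 25.2 | 18.5 | 12.9 | 6.70 | 3.84 |

Simpson's rule gives $\int W\,df=0.0928$, and the root mean squares of $F_0$, $F_1$ and $F_2$ are 0.207, 7.12 and 1.79. We use the upward-rounded values
$$\langle F_0\rangle\le0.215,\qquad \langle F_1\rangle\le7.3,\qquad \langle F_2\rangle\le1.85 . \tag{A5}$$

### A.2. Equal Masses

At $\delta=0$ the lengths $a$ and $b$ are constant, and $a+b\le\sqrt{\chi_1^2+\chi_2^2}\le1$. An inversion requires $a\neq0$ and $|\xi|\le\min(a,b)\le\frac12$.

**Template.** Take $\bar{\mathbf a}=\mathbf a$ and $\bar{\mathbf b}=b\,\mathbf a/a$. Its spins obey the Kerr bounds. By Equation (4) they stay collinear, with constant projections $(1\pm b/a)\xi/2$. These are nonzero unless $\xi=0$ or $a=b$, and those cases follow by an arbitrarily small perturbation.

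The two binaries have the same $J(y)$ and $\alpha(y)$, with $\alpha\le\arcsin(2a/y_f)\le0.68a$. Both satisfy $0.954\le P\le1.28$. Equation (A3) reduces to $|D|\le b^2/(96y)$.

**Phase.** Equation (A4) gives $|\Phi|\le0.01431\,b^2F_0$.

The weight in Equation (13) is $W\bar{\mathcal Q}^2/\bar P$. Over the band $\bar\iota$ varies by at most $1.36a$, so $\bar{\mathcal Q}$ varies by at most a factor $e^{1.61a}$. Since $b^2e^{1.61a}\le(1-a)^2e^{1.61a}\le1$, the phase contributes at most
$$0.01431\times0.215\times\sqrt{1.28/0.954}<0.00357$$
to the relative error.

**Orientation.** Equation (A2) gives $|\lambda'|\le1.02y^2/P$. Hence $\int|\Delta\lambda'|\,dy\le0.00193\,b^2$ between $y=4$ and any point of the band.

The two orbital frames differ by a rotation through $\Delta\lambda$ about $\mathbf J$ and a rotation through $\Delta\gamma$ about $\boldsymbol\ell$. The angle of the combined rotation satisfies
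$$\vartheta\le\alpha|\Delta\lambda|+\int(1-\cos\alpha)|\Delta\lambda'|\,dy\le0.00193\times0.912\,a(1-a)^2<2.62\times10^{-4}.$$
The tensor $\mathbf e\otimes\mathbf e$ changes by at most $2\vartheta$, and its projection has norm at least $1/\sqrt8$. The relative error is therefore below 0.00149. The same bound applies to $\mathcal Q$.

The factor $P^{-1/2}$ contributes less than $6\times10^{-5}$. The three contributions sum to less than 0.0052, which proves part (a).

### A.3. The Injection KW

The constants of KW are
$$\delta=0.015228,\quad \xi=0.023414,\quad \mathbf a\cdot\mathbf b=0.23194,\quad C=0.46631,\quad K(y_0)=0.22378,$$
and $\mu\equiv2\delta|\mathbf a_2|<7.5\times10^{-4}$.

We have $\delta z=\delta\xi-2\delta\,\mathbf a_2\cdot\boldsymbol\ell\in[-0.00040,\,0.00111]$. Integrating $K'=\delta z$ gives
$$0.2107\le a^2\le0.2285,\qquad K_*\equiv K(4)-4\delta\xi\in[0.2137,\,0.2255].$$

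**Template.** Take the same masses and the same $\xi$, with $\bar\chi_2=0$ and
$$\bar a^2=(247K_*-7C)/233\in[0.2125,\,0.2251].$$
Then $\bar\chi_1<0.94$, and $\cos\bar\kappa_1>0.049$ is constant.

Reference [5] also constrains the direction of a vanishing spin. By Equation (4), in the frame attached to $\boldsymbol\ell$ and $\bar{\mathbf a}$, this direction rotates about $\delta y\boldsymbol\ell-\bar{\mathbf a}$. The elevation of that axis above the orbital plane is $3^\circ$ at $y_f$ and increases with $y$. Place the direction on the axis at $y_f$. Its angle from the axis can never exceed the increase in elevation, so it stays at least $3^\circ$ above the plane.

For both binaries, $0.977\le P\le1.131$, $0.464\le T\le0.486$, $X\ge y/2$ and $\alpha\le0.293$. Moreover $|\delta\Delta z|\le\mu$ and $|\Delta(z^2)|/96\le5\times10^{-5}$.

**Phase.** The choice of $\bar a$ makes $7\Delta C=247\Delta K(4)$. Equation (A3) then gives
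$$|D|\le\mu\left(0.99+2.573\,\frac{|y-4|}{y}\right)+\frac{5\times10^{-5}}{y}.$$
Therefore $|\Phi|\le1.311\,(\mu F_2+5\times10^{-5}F_0)$, and $\langle\Phi\rangle\le0.00184$. Also $|\Delta\ln P|\le4\times10^{-5}$.

**Polar angle.** We have $\Delta K(4)=(14K_*-7C)/233\in[-0.00117,-0.00046]$. Equation (A1) gives
$$-0.0018-\mu|y-4|\le\Delta Y\le-0.0006+\mu|y-4| . \tag{A6}$$
From $\cos\alpha=X/\sqrt Y$ we find $|\partial_X\alpha|=1/T$ and $0<\partial_Y\alpha\le1/(yT)$. Along the segment joining the two binaries, $T^2=Y-X^2$ is concave, so $T\ge0.464$ on it. Hence
$$|\Delta\alpha|\le\frac{\mu+|\Delta Y|/y}{0.464}\le0.0033 .$$

**Azimuth.** Using $\mathbf b=\mathbf a-2\mathbf a_2$, we can write
$$N=\frac{\delta}{1+\delta}\left(1-\frac{2\,\mathbf a_2\cdot\mathbf T}{T^2}\right).$$
Now $\mathbf a_2\cdot\mathbf a=(a^2-\mathbf a\cdot\mathbf b)/2<-0.0017$, while $\xi|\mathbf a_2|<0.0006$. Thus $\mathbf a_2\cdot\mathbf T<0$ and $0\le N-\bar N\le0.0016$.

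Equation (A6) gives $-5\times10^{-4}\le\Delta\ln J\le8\times10^{-5}$. Equation (A2) then yields $|\Delta\lambda'|\le0.00152\,|\lambda'|$ and $|\lambda'|\le0.6y^2$. Since $\sin\alpha\le0.972/y$ for both binaries,
$$d_\lambda\equiv\max(\sin\alpha,\sin\bar\alpha)\,|\Delta\lambda|\le3\times10^{-4}F_1 .$$

**Residual.** The two orbital axes are separated by at most $(\Delta\alpha^2+d_\lambda^2)^{1/2}\le0.04$. The bounds on the slope of $\mathcal Q$ therefore give
$$|\mathcal Qe^{i\Phi}-\bar{\mathcal Q}|^2\le(1.24\,\bar{\mathcal Q}\,\Delta\alpha)^2+(0.9\,d_\lambda)^2+\mathcal Q\bar{\mathcal Q}\,\Phi^2 .$$
Both inclinations stay within 0.293 of the observer inclination, so $\mathcal Q\bar{\mathcal Q}\le4\min\bar{\mathcal Q}^2$. The weight $1/\bar P$ varies by a factor below 1.16. Using $\bar{\mathcal Q}\ge\frac12$ and Equation (A5), the squared relative error is at most
$$(1.24\times0.0033)^2+1.16\left[(1.8\times3\times10^{-4}\times7.3)^2+(2\times0.00184)^2\right]<(0.00711)^2 .$$
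The difference in $P^{-1/2}$ adds less than $3\times10^{-5}$. Equation (13) gives $\rho_{\rm res}<0.72$, which proves part (b). ∎
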